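\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Pf}{\mathrm{P}}
\newcommand{\YG}{Y_{\Gr}}
\newcommand{\YP}{Y_{\Pf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathbb{W}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\m}{{\underline{m}}}
\newcommand{\D}{\mathrm{D^b}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}
\newcommand{\sEnd}{\mathcal{E}\mathrm{nd}}
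\newcommand{\Cald}{C\u{a}ld\u{a}raru}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title[Pfaffian--Grassmannian windows from a periodic complex]
{Windows for the Pfaffian--Grassmannian correspondence from a periodic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14J32, 14M15}

\begin{document}

\begin{abstract}
Donovan attached to each Pfaffian--Grassmannian pair of Calabi--Yau $3$-folds a family of derived equivalences, indexed by exceptional collections on $\Gr(2,7)$, and assembled them into a monodromy action. I give a short proof of these results which assumes no earlier equivalence between the $3$-folds. The Fourier--Mukai kernels are all truncations of a single periodic complex, given by two explicit $8\times 8$ matrices.
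\end{abstract}

\maketitle

\section{Introduction}

Dual linear sections of the Grassmannian $\Gr(2,7)$ and of the Pfaffian give pairs of Calabi--Yau $3$-folds which are derived equivalent without being birational. The equivalence was suggested by work of R\o dland~\cite{Rod}. It was established by Borisov and \Cald~\cite{BC} and by Kuznetsov~\cite{KuzHPD}, and again by Addington, Donovan, and Segal~\cite{ADS}, who followed the gauge theory of Hori and Tong~\cite{HT}.

The gauge theory predicts more: an equivalence for each ``window'', with the windows differing by spherical twists~\cite{EHKR1}. Donovan proved this in~\cite{Don}. His argument rests on a generalized Kn\"orrer periodicity for an Artin stack, which is the hardest part of~\cite{ADS}.

In this paper I give a direct proof. I write down all the kernels at once, and deduce both the equivalences and the twists from one vanishing statement on the Grassmannian.

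\subsection{Calabi--Yau pairs}
Let $V=\C^7$ and $\Gr=\Gr(2,V)$. Write $S$ for the tautological subbundle, and $\cO(1)=\det S^\vee$. A $7$-dimensional subspace $\Pi\subset\wedge^2V^\vee=H^0(\Gr,\cO(1))$ determines two schemes:
\begin{itemize}
\item the common zero locus $\YG\subset\Gr$ of the sections in $\Pi$;
\item the Pfaffian locus $\YP\subset\mathbb{P}\Pi$ of forms of rank at most $4$.
\end{itemize}
As in~\cite{Don}, assume that these are smooth $3$-folds. They are then Calabi--Yau, and all forms in $\YP$ have rank exactly~$4$: see \cite{Rod} and \cite[Section~2]{BC}.

\subsection{Equivalences}
Call $\m=(m_0,m_1,m_2)\in\Z^3$ \emph{admissible} if $m_l\le m_{l+1}\le m_l+1$ for $l=0,1$. The \emph{block} of $\m$ consists of the bundles
\[
\cO(m_0),\qquad S(m_1),\qquad \Sym^2S(m_2),
\]
and the \emph{collection} of $\m$ consists of the $A(-t)$, for $A$ in the block and $0\le t\le 6$. The \emph{window} $\cW^\m$ is the category of matrix factorizations built from this collection on the Hori--Tong model $(\mfX,f)$. This model and its two phases $X_\Gr,X_\Pf\subset\mfX$ are recalled in Section~\ref{sec.LG}. The main theorem is the following, due to Donovan \cite[Theorems~1.1 and~5.8]{Don}.

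\begin{thm}[Theorems~\ref{thm.equiv} and~\ref{thm.window}]\label{main.equiv}
Each admissible $\m$ gives an equivalence
\[
\Psi^\m\colon \D(\YG)\xrightarrow{\ \sim\ }\D(\YP).
\]
It factors through the window as $\Phi_\Pf\circ\Phi_\Gr^{-1}$, for equivalences
\[
\D(\YG)\xleftarrow{\ \Phi_\Gr\ }\cW^\m\xrightarrow{\ \Phi_\Pf\ }\D(\YP).
\]
The formulas for $\Phi_\Gr$ and $\Phi_\Pf$ do not involve $\m$, and use only the restriction of a matrix factorization to $X_\Gr$ and to $X_\Pf$, respectively.
\end{thm}

\subsection{Groupoid action}
The stringy K\"ahler moduli space $\cM$ is a sphere punctured at its poles and at three points of the equator. Take basepoints $m_\Gr$ and $m_\Pf$ near the poles, with loops $\lambda_\Gr$ and $\lambda_\Pf$ around the poles. Take disjoint paths $\gamma_0,\dots,\gamma_3$ from $m_\Gr$ to $m_\Pf$, with one equatorial puncture between $\gamma_k$ and $\gamma_{k+1}$. Orient the loops so that $\gamma_3=\lambda_\Pf\gamma_0\lambda_\Gr$. Write $\Psi^0,\dots,\Psi^3$ for the $\Psi^\m$ with
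\[
\m=(0,0,0),\quad(-1,0,0),\quad(-1,-1,0),\quad(-1,-1,-1).
\]

\begin{thm}[{cf.\ \cite[Theorem~1.2]{Don}}]\label{main.groupoid}
The groupoid $\pi_1(\cM,\{m_\Gr,m_\Pf\})$ acts on $\D(\YG)$ and $\D(\YP)$, up to isomorphism of functors, by
\[
\gamma_k\mapsto\Psi^k,\qquad \lambda_\Gr\mapsto-\otimes\cO_{\YG}(1),\qquad\lambda_\Pf\mapsto-\otimes\cO_{\YP}(1)[-2].
\]
\end{thm}

\subsection{Mutations and group action}
Lowering one entry of $\m$ mutates the collection, and changes $\Psi^\m$ by a spherical twist $\Tw$. This gives the monodromy at $m_\Gr$.

\begin{thm}[{cf.\ \cite[Theorem~1.4]{Don}}]\label{main.twists}
The bundles $\cO$, $S$ and $\Sym^2S$ are spherical on $\YG$. With $\Psi=\Psi^3$, the group $\pi_1(\cM,m_\Gr)$ acts on $\D(\YG)$ by
\begin{gather*}
\gamma_{k+1}^{-1}\gamma_k\mapsto\Tw(\Sym^kS_{\YG}),\qquad\lambda_\Gr\mapsto-\otimes\cO_{\YG}(1),\\
\gamma_3^{-1}\lambda_\Pf\gamma_3\mapsto\Psi^{-1}\circ(-\otimes\cO_{\YP}(1)[-2])\circ\Psi.
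\end{gather*}
\end{thm}

\begin{rem}
The shift $[-2]$, which reflects the R-charge, is not displayed in~\cite{Don}. It appears in~\cite{EHKR2}, and Remark~\ref{rem.shift} shows that Theorem~\ref{main.twists} requires it.
\end{rem}

\subsection{Earlier work}
The idea of testing a kernel on points, and reducing to a vanishing on $\Gr$ by Koszul complexes, is that of Borisov and \Cald~\cite{BC}. Their kernel is the ideal sheaf of a family of curves, and they study the geometry of these curves and of certain Schubert varieties. No such geometry is needed here. The Lefschetz collections, and the idea of placing a kernel on the universal hyperplane section, are Kuznetsov's~\cite{KuzEC,KuzHPD}. Periodic complexes on hypersurfaces, and the higher homotopies of Section~\ref{sec.LG}, are as in Eisenbud~\cite{Eis}. The matrices below are Clifford multiplication for a quadratic form of rank~$8$. They play the role of the canonical generators in \cite[Section~5.4]{ADS} and \cite[Section~4.2]{SegTho}. For the general link between windows, mutations, and twists, see~\cite{DS,HLS}.

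The closest recent work is by Eager, Hori, Knapp, and Romo~\cite{EHKR2}. They describe the transport through each window as a Fourier--Mukai transform, find that points of $\YP$ go to rank~$4$ bundles for some windows, and compute the monodromy in both phases. They use physical arguments together with~\cite{ADS,Don}. What I offer as new is therefore the proof, and in particular the use of truncations in Definition~\ref{def.kernel} and Lemma~\ref{lem.key}. No result of~\cite{Don} is used, nor any derived equivalence from \cite{ADS,BC,KuzHPD,SegTho}, nor the fullness of the collections.

\subsection{Contents}
Section~\ref{sec.cols} proves the vanishing on $\Gr$. Section~\ref{sec.struct} gives the plan and the standard results used. Section~\ref{sec.kernels} constructs the kernels, and Section~\ref{sec.CY} shows that they give equivalences. Section~\ref{sec.LG} factors these through the windows. Section~\ref{sec.actions}, which does not depend on Section~\ref{sec.LG}, proves Theorems~\ref{main.groupoid} and~\ref{main.twists}.

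\section{Exceptional collections}\label{sec.cols}

Put $S_{l,m}=\Sym^lS(m)$, where always $0\le l\le 2$.

\begin{lem}\label{lem.bott}
We have $\End(S_{l,m})=\C$. The group $\Ext^i_\Gr(S_{l,m},S_{l',m+k})$ vanishes unless
\[
i=0\text{ and }k\ge\max(0,l'-l),\qquad\text{or}\qquad i=10\text{ and }k\le\min(0,l'-l)-7.
\]
\end{lem}

\begin{proof}
By the Clebsch--Gordan rule, $S_{l,m}^\vee\otimes S_{l',m+k}$ is the sum of the bundles $\Sym^{a-b}S^\vee(b)$ with
\[
(a,b)=(k+l-j,\ k-l'+j),\qquad 0\le j\le\min(l,l').
\]
By Bott's theorem \cite[Section~4.1]{Wey}, such a bundle has no cohomology if the sequence $(a+6,b+5,4,3,2,1,0)$ has a repetition. Otherwise its cohomology lies in one degree, the number of inversions of the sequence. Since $0\le a-b\le4$, there is a repetition unless $b\ge0$, giving degree $0$, or $a\le-7$, giving degree $10$. These imply the stated bounds on $k$. If $l=l'$ and $k=0$, only the summand $\cO$ has sections.
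\end{proof}

\begin{cor}\label{cor.van}
Let $A$ and $A'$ lie in the block of an admissible $\m$. Then
\begin{enumerate}
\item[(a)] $\Hom_\Gr(A,A'(n))=0$ for $n\le-1$, and
\item[(b)] $\Ext^{>0}_\Gr(A,A'(n))=0$ for $n\ge-6$.
\end{enumerate}
The collection of $\m$ is strong exceptional, and
\begin{equation}\label{eq.van}
\RHom_\Gr(A,A'(-t))=0\qquad\text{for }1\le t\le6.
\end{equation}
\end{cor}

\begin{proof}
Admissibility gives $\min(0,l'-l)\le m_{l'}-m_l\le\max(0,l'-l)$. So the lemma gives (a) and (b), and hence~\eqref{eq.van}. By (b) there are no higher $\Ext$s within the collection. By the lemma, a non-zero map between distinct bundles $S_{l,m}$ strictly increases $2m-l$, so we may order the collection by this number.
\end{proof}

\section{Structure of equivalence proof}\label{sec.struct}

A point $y\in\YP$ gives a hyperplane section $H$ with $\YG\subset H\subset\Gr$. I construct a kernel $K^\m$ on $\YG\times\YP$ whose fibre over $y$ extends to $H$, in such a way that its pushforward to $\Gr$ is built from the block of~$\m$. Then \eqref{eq.van} controls the $\Hom$s between fibres, which gives the equivalence. It also controls the $\Hom$s from the block to the fibres, which gives the twists.

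Write $r$ and $q$ for the first and second projections of $\Gr\times\YP$, or of $\YG\times\YP$. The following three facts are standard.

\subsection{Equivalence criterion}\label{sec.BO}
Take $K\in\D(\YG\times\YP)$, with derived fibres $K_y\in\D(\YG)$. The functor
\[
F_K=\R r_*(K\otimes q^*-)\colon\D(\YP)\to\D(\YG)
\]
is an equivalence provided that
\begin{itemize}
\item $\RHom(K_y,K_{y'})=0$ for $y\ne y'$, and
\item $\Hom(K_y,K_y)=\C$ and $\Ext^{<0}(K_y,K_y)=0$ for all $y$.
\end{itemize}
This is the criterion of Bondal--Orlov and Bridgeland \cite[Proposition~7.1, Corollary~7.8]{Huy} for Calabi--Yau $3$-folds. Its further condition $\Ext^{>3}(K_y,K_y)=0$ follows by Serre duality. The inverse of $F_K$ is its adjoint $\R q_*\R\sHom(K,r^*-)[3]$ \cite[Proposition~5.9]{Huy}.

\subsection{Spherical twists}\label{sec.ST}
A bundle $A$ on $\YG$ is spherical if $\RHom(A,A)\cong\C\oplus\C[-3]$. The twist $\Tw(A)$, whose kernel is the cone of $A^\vee\boxtimes A\to\cO_\Delta$, is then an autoequivalence~\cite{SeiTho}. By convolution, $\Tw(A)\circ F_K$ has as kernel the cone of the evaluation map
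\[
A\boxtimes\R q_*\sHom(r^*A,K)\to K.
\]

\subsection{Koszul complexes}
Let $Z\subset\Gr$ be cut out by $c$ independent elements of $\Pi$. Completing these to a basis gives a Koszul resolution of $\cO_{\YG}$ on $Z$. So for $E,E'\in\D(Z)$, the cone of the restriction map $\RHom_Z(E,E')\to\RHom_{\YG}(E|_{\YG},E'|_{\YG})$ is an iterated extension of the complexes
\begin{equation}\label{eq.koszul}
\RHom_Z(E,E'(-t))[t]^{\oplus\binom{7-c}{t}},\qquad1\le t\le7-c.
\end{equation}

\section{Kernels}\label{sec.kernels}

\subsection{A periodic complex}
The tautological $2$-form $\omega$ on $\YP$ takes values in $\cO(1)$, and is symplectic on the rank $4$ bundle $Q=V/\ker\omega$. On $\Gr\times\YP$, let $x\colon S\to Q$ be the natural map, and put
\[
s=\omega\circ\wedge^2x\in H^0(\cO(1,1)).
\]
Over $y\in\YP$ this is the element of $\Pi$ given by $y$, up to scale. In particular $s$ vanishes on $\YG\times\YP$.

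The bundle $S$ is also symplectic, with values in $\wedge^2S$. So a map $a\colon S\to Q$ has an adjoint $a^*\colon Q\to S(1,1)$, defined by $a^*v\wedge e=\omega(v,ae)$. Use a subscript $0$ for trace-free parts, and let $T\subset\sEnd_0\,Q$ be the bundle of self-adjoint trace-free endomorphisms. It has rank $5$, because self-adjoint endomorphisms correspond to alternating forms. Take the rank $8$ bundles
\[
M^0=T\oplus\sEnd_0\,S,\qquad M^1=\sHom(S,Q),
\]
and the maps
\begin{align*}
\alpha&\colon M^0\to M^1, & \alpha(\tau,\sigma)&=\tau x+x\sigma,\\
\beta&\colon M^1\to M^0(1,1), & \beta(a)&=\big((ax^*+xa^*)_0,\ (x^*a)_0\big).
\end{align*}

\begin{lem}\label{lem.mf}
Both $\alpha\beta$ and $\beta\alpha$ are multiplication by $s$.
\end{lem}

\begin{proof}
Since $S$ has rank $2$, its self-adjoint endomorphisms are scalars. Thus $x^*x=s$, and $a^*x+x^*a$ is a scalar $c$. Adjoint maps have the same trace, so $a^*x$ and $x^*a$ both have trace $c$, and $ax^*+xa^*$ has trace $2c$. Therefore
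\[
\alpha\beta(a)=\big(ax^*+xa^*-\tfrac c2\big)x+x\big(x^*a-\tfrac c2\big)=sa+x(a^*x+x^*a)-cx=sa.
\]
As $M^0$ and $M^1$ have equal rank, $\beta\alpha=s$ on the dense open set $s\ne0$, and so everywhere.
\end{proof}

Set $M^{i+2}=M^i(1,1)$ for all $i\in\Z$. Let $d$ act on $M=\bigoplus_iM^i$ by $\alpha$ and $\beta$ alternately, so that $d^2=s$. Then $M$ becomes a complex wherever $s=0$.

This complex is exact on $\YG\times\YP$. Indeed $\YG$ is cut out transversely, so near a point of $\YG\times\YP$ there is a vector field $\partial$ on $\Gr\times\YP$ with $\partial s$ invertible. In local frames we have $(\partial d)d+d(\partial d)=\partial s$, which gives a contracting homotopy.

\subsection{Truncations}
Using $S^\vee\cong S(1)$ and $\sEnd_0\,S\cong\Sym^2S(1)$, we see that $M$ is the sum over $0\le l\le2$ and $n\in\Z$ of the bundles
\[
M_{l,n}=S_{l,n}\boxtimes U_l(n)\quad\text{in degree }2n-l,\qquad\text{where }(U_0,U_1,U_2)=(T,\,Q(-1),\,\cO(-1)).
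\]
The map $d$ sends $M_{l,n}$ into $M_{l-1,n}\oplus M_{l+1,n+1}$. It therefore preserves $\bigoplus_{n>m_l}M_{l,n}$ when $m_{l-1}\le m_l$ and $m_{l+1}\le m_l+1$, that is, when $\m$ is admissible.

\begin{defn}\label{def.kernel}
For admissible $\m$, put
\[
M^\m=M\Big/\bigoplus_{n>m_l}M_{l,n},\qquad B^\m=\bigoplus_lM_{l,m_l}\subset M^\m,\qquad K^\m=M^\m|_{\YG\times\YP}.
\]
\end{defn}

The complex of bundles $K^\m$ is bounded above. It agrees with $M$ in low degrees, where it is therefore exact, so it lies in $\D(\YG\times\YP)$. Write $F^\m=F_{K^\m}$.

The subbundle $B^\m$ is the kernel of $M^\m\to M^{\m-(1,1,1)}$, so it is preserved by $d$. It is a complex on all of $\Gr\times\YP$, because $d^2$ raises $n$. Periodicity gives
\begin{equation}\label{eq.period}
M^\m/B^\m=M^{\m-(1,1,1)}\cong M^\m(-1,-1)[2].
\end{equation}

\subsection{Hyperplane sections}
Fix $\m$ and $y\in\YP$, and let $i\colon H\hookrightarrow\Gr$ be the hyperplane section given by $y$. Take the complexes of bundles
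\[
B_y=B^\m|_{\Gr\times y},\qquad E_y=M^\m|_{H\times y},\qquad K_y=E_y|_{\YG}.
\]
The complex $B_y$ is bounded, and its terms are sums of bundles in the block of $\m$.

\begin{lem}\label{lem.key}
The natural map $B_y\to i_*E_y$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $P$ be the module of sections of $M^\m|_{\Gr\times y}$ over an affine open set where $\cO(1)$ is trivialized. The identifications $M_{l,n}\cong M_{l,n+1}$ induce a surjection $u\colon P\to P$ with kernel $B_y$, and now $d^2=su$. Since $s$ is not a zero divisor on $P$, the map $d^2$ has kernel $B_y$ and image $sP$. So the map in question is $\ker d^2\to P/d^2P$.

If $da=d^2b$, then $a-db$ is a cycle in $\ker d^2$. This gives surjectivity on cohomology. If $da=0$ and $a=db+d^2c$, then $a=d(b+dc)$ with $b+dc\in\ker d^2$. This gives injectivity.
\end{proof}

\section{Equivalences for Calabi--Yau $3$-folds}\label{sec.CY}

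I check the criterion for one $\m$, and then reach the others by mutation.

\subsection{One kernel}

\begin{prop}\label{prop.one}
For $\m=(0,1,1)$, the functor $F^\m$ is an equivalence.
\end{prop}

\begin{proof}
We verify the conditions of Section~\ref{sec.BO}.

\emph{Distinct points.} Points $y\ne y'$ give distinct prime divisors $i\colon H\hookrightarrow\Gr$ and $i'\colon H'\hookrightarrow\Gr$, so the intersection $Z=H\cap H'$ is Tor-independent. Use Lemma~\ref{lem.key}, the formula $i^!=\mathrm{L}i^*(1)[-1]$, and base change, to get
\begin{align*}
\RHom_\Gr(B_y,B_{y'}(-t-1))[1]&\cong\RHom_H(E_y,\mathrm{L}i^*i'_*E_{y'}(-t))\\
&\cong\RHom_Z(E_y|_Z,E_{y'}|_Z(-t)).
\end{align*}
This vanishes for $0\le t\le5$ by~\eqref{eq.van}. So $\RHom(K_y,K_{y'})=0$, by~\eqref{eq.koszul} with $c=2$.

\emph{Equal points.} For this $\m$, the complex $B_y$ is $\alpha\colon M^0_y\to M^1_y$. This map is injective by Lemma~\ref{lem.mf}, and not surjective because the two bundles have different determinants. So by Lemma~\ref{lem.key}, $E_y$ is quasi-isomorphic to a shift of the non-zero sheaf $\coker\alpha$. Put $R_t=\RHom_H(E_y,E_y(-t))$. Then $R_0$ lies in degrees $\ge0$, and $H^0(R_0)=\End(\coker\alpha)$.

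By~\eqref{eq.period} there is a triangle $B_y|_H\to E_y\to E_y(-1)[2]$. For $1\le t\le6$, Lemma~\ref{lem.key} and~\eqref{eq.van} give
\[
\RHom_H(B_y|_H,E_y(-t))\cong\RHom_\Gr(B_y,B_y(-t))=0.
\]
Hence $R_t\cong R_{t-1}[-2]$ for these $t$, and $R_t[t]\cong R_0[-t]$ lies in degrees $\ge1$. Now~\eqref{eq.koszul} with $c=1$ gives
\[
\Ext^{<0}(K_y,K_y)=0,\qquad\Hom(K_y,K_y)=\End(\coker\alpha).
\]

\emph{Endomorphisms.} An endomorphism of $\coker\alpha$ lifts to a chain map of $B_y$, since $\Ext^1_\Gr(M^1_y,M^0_y)=0$ by Corollary~\ref{cor.van}(b). By Lemma~\ref{lem.bott}, the bundles $\cO$, $S^\vee$ and $\sEnd_0\,S$ are simple, and there are no maps between $\cO$ and $\sEnd_0\,S$. So the chain map is given by constants $g_0\in\End(T_y)$, $g_1\in\End(Q_y)$ and $g_2\in\C$ satisfying
\[
g_1\circ(\tau x+x\sigma)=g_0(\tau)x+g_2\,x\sigma
\]
at each point of $\Gr$. Subtracting a scalar, we may assume $g_2=0$. The images of $x$ cover $Q_y$ as the point varies. So taking $\tau=0$ and $\sigma$ invertible gives $g_1=0$, and then $g_0=0$. Thus $\End(\coker\alpha)=\C$.
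\end{proof}

\subsection{Mutations}

\begin{prop}\label{prop.mut}
Let $\m$ and $\m'$ be admissible, where $\m'$ is obtained by lowering $m_l$ by $1$. Then $A=S_{l,m_l}$ is spherical on $\YG$, and
\[
F^{\m'}\cong\Tw(A)\circ F^\m.
\]
\end{prop}

\begin{proof}
On $\Gr$ we have $\RHom(A,A)=\C$, and so $\RHom(A,A(-7))=\C[-10]$ by Serre duality. Then \eqref{eq.van} and~\eqref{eq.koszul} with $c=0$ show that $A$ is spherical on $\YG$.

The kernel of $M^\m\to M^{\m'}$ is the single summand $M_{l,m_l}$. Putting $U=U_l(m_l)[l-2m_l]$, we get a triangle
\[
A\boxtimes U\to K^\m\to K^{\m'}.
\]
Its first map is adjoint to a map
\begin{equation}\label{eq.eta}
U\to\R q_*\sHom(r^*A,K^\m).
\end{equation}
By Section~\ref{sec.ST}, it is enough to show that this is an isomorphism. We may check this on derived fibres, where it is the composition
\[
U_y\to\RHom_\Gr(A,B_y)\to\RHom_H(A,E_y)\to\RHom_{\YG}(A,K_y).
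\]
If $A'\ne A$ is in the block of $\m$, then $A(-1)$ and $A'$ are both in the block of $\m'$. So $\RHom_\Gr(A,A')=0$, by~\eqref{eq.van} for $\m'$ with $t=1$, and the first map is an isomorphism. The second is an isomorphism by Lemma~\ref{lem.key}. The third is an isomorphism by~\eqref{eq.koszul} with $c=1$, because
\[
\RHom_H(A,E_y(-t))\cong\RHom_\Gr(A,B_y(-t))=0\qquad\text{for }1\le t\le6.\qedhere
\]
\end{proof}

\begin{thm}\label{thm.equiv}
For every admissible $\m$, the functor $F^\m$ is an equivalence, with inverse
\[
\Psi^\m=\R q_*\R\sHom(K^\m,r^*-)[3]\colon\D(\YG)\to\D(\YP).
\]
\end{thm}

\begin{proof}
The admissible triples are $(n,n,n)$, $(n-1,n,n)$, $(n-1,n-1,n)$ and $(n-2,n-1,n)$, for $n\in\Z$. Consecutive triples in this list are related as in Proposition~\ref{prop.mut}, and so are $(n-1,n-1,n)$ and $(n-1,n-1,n-1)$. Hence every $F^\m$ differs from the equivalence of Proposition~\ref{prop.one} by spherical twists and their inverses.
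\end{proof}

\section{Equivalences for Landau--Ginzburg models}\label{sec.LG}

It remains to factor $\Psi^\m$ through the window. Writing $S$ also for a $2$-dimensional vector space, the Hori--Tong model is
\[
\mfX=\big[\Hom(S,V)\oplus(\Pi\otimes\wedge^2S)\,\big/\GL(S)\big],\qquad f(x,p)=p\circ\wedge^2x.
\]
It is graded by R-charge, with $x$ of degree $0$ and $p$ of degree $2$. Its phases are the open substacks $X_\Gr=\{\rk x=2\}$ and $X_\Pf=\{p\ne0\}$. The first is the total space $\pi\colon X_\Gr\to\Gr$ of $\Pi\otimes\cO(-1)$.

A matrix factorization is a graded bundle with a degree $1$ endomorphism whose square is $f$. Morphisms in $\D(\mfX,f)$ and $\D(X_\Gr,f)$ are computed by $\R\Gamma\sHom$: see \cite[Section~2]{ADS} for these categories. The window $\cW^\m\subset\D(\mfX,f)$ consists of the factorizations whose underlying bundle is a sum of shifts of the $S_{l,m}$ in the collection of $\m$. Bundles on $\mfX$ have no higher cohomology, so morphisms there are homotopy classes of chain maps, and $\cW^\m$ is triangulated.

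\subsection{Grassmannian side}
Write $\iota\colon\YG\hookrightarrow\Gr$. I use Kn\"orrer periodicity for the zero locus of a transverse section of a bundle \cite[Theorem~3.4]{Shi}. Here it says that
\[
\Psi_\Gr=\pi^*\iota_*\colon\D(\YG)\to\D(X_\Gr,f)
\]
is an equivalence, where a complex of coherent sheaves killed by $f$ is regarded as an object of $\D(X_\Gr,f)$ in the usual way. Put $\Phi_\Gr(W)=\Psi_\Gr^{-1}(W|_{X_\Gr})$.

\begin{prop}\label{prop.G}
The functor $\Phi_\Gr\colon\cW^\m\to\D(\YG)$ is an equivalence.
\end{prop}

\begin{proof}
Full faithfulness is the usual window argument. For $W,W'\in\cW^\m$, the bundle $\sHom(W,W')$ has the same sections on $X_\Gr$ as on $\mfX$, since the complement has codimension $6$. Its higher cohomology on $X_\Gr$ is a sum of the groups in Corollary~\ref{cor.van}(b), and so vanishes.

The essential image is then triangulated, so it suffices to show that it contains each coherent sheaf $\cF$. Let $\cC\subset\D(\Gr)$ be the subcategory generated by the collection of $\m$. Since the collection is exceptional, $\cC=({}^\perp\cC)^\perp$. By Lemma~\ref{lem.key} and the Koszul resolution on $H$, the object $\iota_*K_y$ is built from the $B_y(-t)$ with $0\le t\le6$, so it lies in $\cC$. Thus if $J\in{}^\perp\cC$, then $\mathrm{L}\iota^*J$ is left orthogonal to all the $K_y=F^\m(\cO_y)$, and is zero by Theorem~\ref{thm.equiv}. It follows that $\iota_*\cF\in\cC$. As the collection is strong, $\iota_*\cF$ is isomorphic to a bounded complex $(W_0,\delta_0)$ of sums of its members.

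We now choose maps $\delta_n\colon W_0\to W_0(n)\otimes\Sym^n\Pi^\vee$ of degree $1-2n$ with $(\sum\delta_n)^2=f$, that is,
\[
[\delta_0,\delta_1]=f,\qquad[\delta_0,\delta_n]=-\sum_{0<j<n}\delta_j\delta_{n-j}\quad\text{for }n\ge2.
\]
Each right-hand side commutes with $\delta_0$ by the previous equations. By Corollary~\ref{cor.van}(b), the obstruction to finding $\delta_n$ is its class in $\Ext_\Gr^{2-2n}(\iota_*\cF,\iota_*\cF(n))\otimes\Sym^n\Pi^\vee$. This is zero for $n=1$ because $\Pi$ annihilates $\iota_*\cF$, and for $n\ge2$ because the degree is negative. The process stops as $W_0$ is bounded. The maps extend from $X_\Gr$ to $\mfX$, giving $W\in\cW^\m$.

Put $\cF'=\Phi_\Gr(W)$. Derived restriction of $\Psi_\Gr(\cF')\cong W|_{X_\Gr}$ to the zero section gives $\iota_*\cF'\cong(W_0,\delta_0)\cong\iota_*\cF$. So $\cF'$ is a sheaf, isomorphic to $\cF$.
\end{proof}

\subsection{Pfaffian side}
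Let $L$ be the total space of $\cO(-1,-1)$ on $\Gr\times\YP$. The inclusion $\cO_{\YP}(-1)\subset\Pi\otimes\cO$ gives a map $\rho\colon L\to X_\Gr$, and $L^\circ=\rho^{-1}(X_\Pf)$ is the complement of the zero section. Regard graded sheaves on $L$ and $L^\circ$ as graded modules on $\Gr\times\YP$ over
\[
\bigoplus_{n\ge0}\cO(n,n)[-2n]\qquad\text{and}\qquad\bigoplus_{n\in\Z}\cO(n,n)[-2n],
\]
respectively. Then $\rho^*f=s$, and $M$ is a matrix factorization on $L^\circ$. For a factorization $W$ on $\mfX$, define a complex on $\YP$ by
\[
\Phi_\Pf(W)=q_*\sHom_{L^\circ}(M,\rho^*W)[3],
\]
where $q_*$ is applied termwise and is not derived. This respects homotopies, and depends only on $W|_{X_\Pf}$.

\begin{thm}\label{thm.window}
On $\cW^\m$ there is an isomorphism $\Phi_\Pf\cong\Psi^\m\circ\Phi_\Gr$. In particular, $\Phi_\Pf$ gives an equivalence $\cW^\m\to\D(\YP)$.
\end{thm}

\begin{proof}
The submodule $N=\bigoplus_{n\ge m_l}M_{l,n}$ extends $M$ to a matrix factorization on $L$, whose underlying bundle is the pullback of $B^\m$. Consider the functor
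\[
\Theta=\R q_*\sHom_L(N,\mathrm{L}\rho^*-)[3]
\]
on $\D(X_\Gr,f)$. We evaluate it in two ways.

First take $W\in\cW^\m$, with underlying bundle $\pi^*W_0$ on $X_\Gr$. Then $\sHom_L(N,\rho^*W)$ is the sum of the bundles $\sHom(B^\m,r^*W_0(n,n))[-2n]$ over $n\ge0$, and $\sHom_{L^\circ}(M,\rho^*W)$ is their sum over $n\in\Z$. By Corollary~\ref{cor.van}, $q_*$ kills those with $n<0$, and $\R^{>0}q_*$ kills those with $n\ge0$. Hence $\Theta(W|_{X_\Gr})\cong\Phi_\Pf(W)$.

Next take a bounded complex $\cF$ on $\YG$, and put $\tilde\cF=r^*\iota_*\cF$. As $\pi$ and $\pi\rho$ are flat, $\mathrm{L}\rho^*\Psi_\Gr(\cF)=\bigoplus_{n\ge0}\tilde\cF(n,n)[-2n]$. Given a map from $N$ to this module, restrict it to $L^\circ$ and project the target to its summand $n=0$. The result is a map $M\to\tilde\cF$ killing $\bigoplus_{n>m_l}M_{l,n}$. This defines a chain map
\[
\sHom_L(N,\mathrm{L}\rho^*\Psi_\Gr(\cF))\to\sHom_{\Gr\times\YP}(M^\m,\tilde\cF)=\sHom_{\YG\times\YP}(K^\m,r^*\cF).
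\]
It is an isomorphism, since it identifies both sides with $\bigoplus_{n\ge0}\sHom(B^\m(-n,-n)[2n],\tilde\cF)$. Hence $\Theta\circ\Psi_\Gr\cong\Psi^\m$.

Together these give $\Phi_\Pf\cong\Theta\circ\Psi_\Gr\circ\Phi_\Gr\cong\Psi^\m\circ\Phi_\Gr$.
\end{proof}

This completes the proof of Theorem~\ref{main.equiv}.

\begin{rem}
The Pfaffian functor in~\cite{ADS,Don} is written using the locus $\Gamma$ where $x\colon S\to Q$ has rank at most~$1$. The link with $M$ is that $B^{(0,0,0)}$ is the Eagon--Northcott resolution of $\mathcal{I}_\Gamma(1,1)$, modulo the line spanned by $s$. I have not tried to match normalizations with~\cite{Don}. Composing $\Phi_\Pf$ with a fixed shift and line bundle on $\YP$ affects none of the three theorems.
\end{rem}

\section{Groupoid and monodromy actions}\label{sec.actions}

\begin{proof}[Proof of Theorem~\ref{main.groupoid}]
Up to homotopy, $\cM$ is the graph formed by the $\gamma_k$, $\lambda_\Gr$ and $\lambda_\Pf$, with one $2$-cell attached. So the only relation is $\gamma_3=\lambda_\Pf\gamma_0\lambda_\Gr$. By~\eqref{eq.period} we have $K^{(-1,-1,-1)}\cong K^{(0,0,0)}(-1,-1)[2]$. Inverting the associated functors gives
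\[
\Psi^3\cong(-\otimes\cO_{\YP}(1)[-2])\circ\Psi^0\circ(-\otimes\cO_{\YG}(1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.twists}]
Restrict the groupoid action to loops at $m_\Gr$. Passing from $\Psi^k$ to $\Psi^{k+1}$ lowers $m_k$ from $0$ to $-1$. So by Proposition~\ref{prop.mut}, the bundle $\Sym^kS_{\YG}$ is spherical, and $(\Psi^{k+1})^{-1}\circ\Psi^k\cong\Tw(\Sym^kS_{\YG})$.
\end{proof}

\begin{rem}\label{rem.shift}
Suppose that Theorem~\ref{main.twists} held without the shift, for some equivalence $\Psi'$ in place of $\Psi$. The last loop is a word in the other four, so the two actions would agree on it. Then $\Xi=\Psi'\Psi^{-1}$ would satisfy $\Xi(\cO(n))\cong\Xi(\cO)(n)[2n]$. This gives
\[
\Ext^{2n}\big(\Xi(\cO),\Xi(\cO)(n)\big)\cong H^0(\YP,\cO(n))\ne0\qquad\text{for all }n\ge0,
\]
which is impossible because $\R\sHom(\Xi(\cO),\Xi(\cO))$ is bounded.
\end{rem}

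\begin{rem}
The monodromy at $m_\Pf$, asked for in \cite[Remark~7.9]{Don}, can also be read off. Applying relative Serre duality to the isomorphism~\eqref{eq.eta} gives $\Psi^k(\Sym^kS_{\YG})\cong U_k^\vee[-k]$. Hence $\Psi^k\circ(\Psi^{k+1})^{-1}\cong\Tw(U_k^\vee)$. These bundles have ranks $5$, $4$ and $1$, as found in~\cite{EHKR2}.
\end{rem}

\end{document}
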